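\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}

\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[On the Morse index of minimal surfaces of genus 3]{On the Morse index of~triply~periodic minimal~surfaces of~genus~3}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a compact oriented minimal surface of genus~3 in a flat three-torus has Morse index at most~4, and that every such torus contains immersed examples of index~4. This disproves the one-two-three conjecture of Ejiri and Shoda and replaces it with the sharp bound. The conjectured bound~3 is proved for the whole of Meeks' family.
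\end{abstract}

\maketitle

\section{Introduction}
\label{s-intro}

In 2018 Ejiri and Shoda \cite{ES18} studied the Morse index of the classical triply periodic minimal surfaces, viewed as conformal minimal immersions $X\colon M\to\mathbb R^3/\Gamma$ of a compact Riemann surface into a flat torus. This is the index of the quadratic form
$$
Q(u)=\int_M\bigl(|\nabla u|^2-|\nabla N|^2u^2\bigr)
$$
on smooth real functions, where
\begin{equation}
N=\frac{(2\Re w,\,2\Im w,\,|w|^2-1)}{1+|w|^2}
\label{N}
\end{equation}
is the unit normal and the Gauss map $w$ is a meromorphic function on~$M$. The form is conformally invariant, so it makes sense for any nonconstant meromorphic function~$w$; we write $\Ind(w)$ for its index. A nonflat surface of genus~$g$ has a Gauss map of degree $d=g-1$. The first case is therefore $g=3$, $d=2$, which includes the surfaces of Schwarz and the gyroid.

Ross \cite{Ros92} proved that Schwarz' P and D surfaces have index~1. Montiel and Ros \cite[Corollary~15]{MR91} proved that $Q$ has index $2d-1$ and nullity~3 whenever the branch values of $w$ lie on a great circle, so that the CLP surface has index~3. Ejiri and Shoda treated the one-parameter families H, rPD, tP, tD and tCLP by numerical evaluation of period matrices. They found only the values 1, 2 and~3, and proposed the following \emph{one-two-three conjecture}:
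\begin{quote}
``If a compact oriented minimal surface in a flat three-torus has genus three, then we have $1\le\mathit{index}_A\le3$.''
\end{quote}
Here $\mathit{index}_A=\Ind(w)$, and the lower bound simply says that $Q(1)<0$.

The general upper bounds are larger. In genus~3 the estimate of Tysk \cite{Tys87} gives~15, and that of Ejiri and Micallef \cite{EM08} gives~11. The best one known to us is in the recent preprint \cite{Pre26}, where the largest possible excess of $\Ind(w)$ over $2d-1$ in genus $g$ is shown to be~$g$; this gives~6. Our first two theorems determine the true bound.

\begin{theorem}
\label{th1}
A meromorphic function $w$ of degree $d\ge1$ on a compact Riemann surface of any genus satisfies $\Ind(w)\le d^2$. In particular, a compact oriented minimal surface of genus~$3$ immersed in a flat three-torus has Morse index at most~$4$.
\end{theorem}

Put $\varphi(w)=(1-w^2,\,i(1+w^2),\,2w)$.

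\begin{theorem}
\label{th2}
There is a sequence of real values $\beta\to+\infty$ for which $X=\Re\int\varphi(w)\,\d w/y$ is a minimal immersion of the genus~$3$ curve
\begin{equation}
M_\beta:\ y^2=(w^4-2\sqrt3\,iw^2+1)(w^4-i\beta w^2+1)
\label{Mbeta}
\end{equation}
into a flat three-torus, and has Morse index~$4$. Hence the one-two-three conjecture is false.
\end{theorem}

The main supply of \emph{embedded} surfaces of genus~3 is the five-parameter family of Meeks \cite{Mee90}, for which the eight branch values of the Gauss map form four antipodal pairs. It contains the families rPD, tP, tD and tCLP. For these surfaces the prediction of Ejiri and Shoda is correct.

\begin{theorem}
\label{th3}
Let $M$ be a compact oriented minimal surface of genus~$3$ in a flat three-torus whose set of Gauss map branch values is invariant under the antipodal map. Then its Morse index is at most~$3$. Furthermore, a closed non-orientable minimal surface of Euler characteristic $-2$ immersed in a flat three-torus has Morse index at most~$1$.
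\end{theorem}

We do not claim that our surfaces of index~4 are embedded. For embedded surfaces outside Meeks' family we obtain the bound~4, and do not decide whether it is attained.

\section{Fay's identity and the index form}
\label{s-fay}

Let $w$ have degree $d$ on a surface $M$ of genus~$g$. After a rotation of the sphere its polar divisor $H$ is reduced. Let $\omega=(\omega_1,\dots,\omega_g)^{\mathsf T}$ be a normalised basis of holomorphic differentials, $\tau$ the period matrix, $Y=\Im\tau$, and $\theta$ Riemann's theta function. (For $g=0$ all terms containing $\omega$ are absent.) Under an integral with the Lebesgue measure $\d^2z$, a differential stands for its coefficient in the local coordinate~$z$. For example, Riemann's bilinear relations read
$$
\int_M\omega_j\bar\omega_k\,\d^2z=Y_{jk}.
$$
A dot denotes the complex bilinear scalar product on $\mathbb C^3$. Direct computation gives
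\begin{equation}
N_{\bar z}=\frac{\overline{w_z}\,\varphi(w)}{(1+|w|^2)^2}
\quad\text{and}\quad
\varphi(w)\cdot\varphi(w')=-2(w-w')^2.
\label{null}
\end{equation}
Here and below, unprimed and primed quantities are evaluated at points $p$ and $q$ of $M$, respectively.

Let $E(p,q)$ be the prime form and $B=\d_p\d_q\log E$. The Green function $G(p,q)$ of a smooth conformal metric, normalised to have the singularity $\log|z-z'|^2$, differs from
$$
\log|E(p,q)|^2-2\pi\biggl(\Im\int_q^p\omega\biggr)^{\mathsf T}Y^{-1}\biggl(\Im\int_q^p\omega\biggr)
$$
by a function of $p$ plus a function of~$q$. Off the diagonal its mixed derivative is therefore the classical Schiffer kernel
\begin{equation}
\Omega(p,q):=\partial_p\partial_qG=B(p,q)-\pi\,\omega(p)^{\mathsf T}Y^{-1}\omega(q).
\label{Schiffer}
\end{equation}

To a smooth real function $u$ we attach a $\mathbb C^3$-valued $(0,1)$-form and three vectors in $\mathbb C^g$:
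\begin{equation}
\alpha=u\,\db N,\qquad
v_r=\int_M\omega\,\alpha_r\,\d^2z=\frac i2\int_Mu\,\omega\wedge\d N_r,
\quad r=1,2,3.
\label{v}
\end{equation}
The next lemma is in the spirit of the comparison of area with energy in~\cite{EM08}.

\begin{lemma}
\label{lem1}
We have
$$
\frac18\,Q(u)\ge\sum_{r=1}^3\bar v_r^{\mathsf T}Y^{-1}v_r
+\frac1\pi\Re\iint_{M\times M}\Omega(p,q)\,\alpha(p)\cdot\alpha(q)\,\d^2z\,\d^2z'.
$$
\end{lemma}

\begin{proof}
By \eqref{null}, the product $\alpha(p)\cdot\alpha(q)$ vanishes to second order on the diagonal, so the integrand is bounded.

We use the norm $\|\alpha\|^2=\int_M|\alpha|^2\,\d^2z$ and the associated \emph{real} inner product $\langle\ ,\ \rangle$. Take the Hodge decomposition $\alpha=\db F+h$, where the components of $h$ are antiholomorphic differentials, and write $F=U+iW$ with $U$ and $W$ real. By Stokes' theorem, $h$ is orthogonal to the image of $\db$, and $i\,\db W$ is orthogonal to $\db V$ for every real $V\colon M\to\mathbb R^3$. In particular,
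$$
\|\alpha\|^2=\|\db U\|^2+\|\db W\|^2+\|h\|^2.
$$

Now take $V=uN$. The two terms in $\db V=(\db u)N+\alpha$ are pointwise orthogonal, whence
$$
Q(u)=4\|\db u\|^2-4\|\alpha\|^2=4\|\db V\|^2-8\|\alpha\|^2,
\qquad
\langle\db V,\db U\rangle=\langle\db V,\alpha\rangle=\|\alpha\|^2.
$$
Expanding the inequality $\|\db V-2\,\db U\|^2\ge0$ we obtain
\begin{align}
\frac18\,Q(u)&\ge\|\alpha\|^2-2\|\db U\|^2
=\|h\|^2+\|\db W\|^2-\|\db U\|^2
\nonumber\\
&=\|h\|^2-\Re\int_MF_z\cdot F_{\bar z}\,\d^2z
=\|h\|^2-\Re\int_MF_z\cdot\alpha\,\d^2z,
\label{Hodge}
\end{align}
where the last step uses that $h$ is closed.

Since $v_r=\int_M\omega\,h_r\,\d^2z$, the bilinear relations give $\|h_r\|^2=\bar v_r^{\mathsf T}Y^{-1}v_r$. Finally, $F_{z\bar z}=\alpha_z$, so Green's formula and an integration by parts give
$$
F(p)=\text{const}-\frac1\pi\int_MG_{z'}(p,q)\,\alpha(q)\,\d^2z'.
$$
The usual formula for the derivative of a Cauchy transform then yields
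$$
F_z(p)=-\frac1\pi\,\text{p.v.}\!\int_M\Omega(p,q)\,\alpha(q)\,\d^2z',
$$
and it remains to substitute this in \eqref{Hodge}.
\end{proof}

Let $D$ be a divisor of degree $g-1+d$. Denote by $e\in\mathbb C^g$ an Abel--Jacobi image of $D-H-\Delta$, where $\Delta$ is Riemann's divisor class of degree $g-1$. By Riemann's theorem, $\theta(e)\ne0$ if and only if the Riemann--Roch space $L(D-H)$ is zero. We call such $D$ \emph{admissible}.

An admissible divisor has a Szeg\H o kernel $S(p,q)$. It is a meromorphic function of $p$ with divisor at least $H-D-q$, a meromorphic differential in $q$ with divisor at least $D-H-p$, and it behaves as $\d z'/(z-z')$ along the diagonal. We shall use Fay's identity \cite[Corollary~2.12]{Fay73},
\begin{align}
-S(p,q)S(q,p)
&=\frac{\theta\bigl(e+\int_q^p\omega\bigr)\,\theta\bigl(e-\int_q^p\omega\bigr)}{\theta(e)^2E(p,q)^2}
\nonumber\\
&=B(p,q)+\omega(p)^{\mathsf T}\,T(e)\,\omega(q),
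\label{Fay}
\end{align}
where $T(e)$ is the matrix of second partial derivatives of $\log\theta$ at~$e$.

\begin{lemma}
\label{lem2}
Let $D$ be admissible. Then $\dim L(D)=d$, and for any basis $f_1,\dots,f_d$ of $L(D)$ there are unique meromorphic functions $g_1,\dots,g_d$ such that
\begin{equation}
\sum_{\mu=1}^df_\mu(p_j)g_\mu(p_k)=\delta_{jk}
\label{dual}
\end{equation}
on a generic fibre $\{p_1,\dots,p_d\}$ of~$w$. The poles of the matrix $\Pi=(f_\mu g_\nu)_{\mu,\nu}$ are bounded by the ramification divisor of~$w$, and
\begin{equation}
-S(p,q)S(q,p)=\tr\bigl(\Pi(p)\Pi(q)\bigr)\,\frac{\d w\,\d w'}{(w-w')^2}.
\label{rank}
\end{equation}
\end{lemma}

\begin{proof}
The divisor $D-H$ is nonspecial, hence so is $D$, and $\dim L(D)=d$. As a function of~$p$,
$$
R(p,q)=(w-w')\,\frac{S(p,q)}{\d w'}
$$
belongs to $L(D)$. Thus $R(p,q)=\sum_\mu f_\mu(p)g_\mu(q)$, where the differentials $g_\mu\,\d w$ have divisors at least $D-2H$. The entries of $\Pi\,\d w$ then have divisors at least $-2H$, which is the assertion about the poles.

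On a generic fibre we have $R(p_j,p_k)=\delta_{jk}$. This is \eqref{dual}, and it determines the $g_\mu$ by inversion of a matrix. Formula \eqref{rank} follows from $R(p,q)R(q,p)=\tr(\Pi(p)\Pi(q))$.
\end{proof}

Let $\d\sigma=4|w_z|^2(1+|w|^2)^{-2}\,\d^2z$ be the pull-back of the spherical area. Its zeros cancel the poles of $\Pi$, so the $d\times d$ matrix
$$
m(u)=\int_Mu\,\Pi\,\d\sigma
$$
is well defined. We also introduce
$$
\psi(e)=\log|\theta(e)|-\pi(\Im e)^{\mathsf T}Y^{-1}(\Im e).
$$
By the quasi-periodicity of $\theta$, the function $\exp\psi$ is well defined and continuous on the Jacobian. The second derivative of $\psi$ along the real line through $e$ with direction $v\in\mathbb C^g$ is
\begin{equation}
\psi''(e;v)=\Re\bigl(v^{\mathsf T}T(e)v\bigr)-2\pi(\Im v)^{\mathsf T}Y^{-1}(\Im v).
\label{Hess}
\end{equation}

\begin{lemma}
\label{lem3}
For every admissible $D$ and every smooth real function~$u$,
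$$
\pi Q(u)\ge-\Re\tr\bigl(m(u)^2\bigr)-8\sum_{r=1}^3\psi''(e;v_r).
$$
\end{lemma}

\begin{proof}
Formulae \eqref{Schiffer}, \eqref{Fay} and \eqref{rank} combine to give
$$
\Omega(p,q)=\tr\bigl(\Pi(p)\Pi(q)\bigr)\,\frac{\d w\,\d w'}{(w-w')^2}
-\omega(p)^{\mathsf T}\bigl(T(e)+\pi Y^{-1}\bigr)\omega(q).
$$
By \eqref{null},
$$
\frac{w_z\,w'_{z'}}{(w-w')^2}\,\alpha(p)\cdot\alpha(q)\,\d^2z\,\d^2z'
=-\frac18\,u(p)u(q)\,\d\sigma(p)\,\d\sigma(q).
$$
Hence the double integral in Lemma~\ref{lem1} equals
$$
-\frac18\tr\bigl(m(u)^2\bigr)-\sum_{r=1}^3v_r^{\mathsf T}\bigl(T(e)+\pi Y^{-1}\bigr)v_r.
$$
The lemma now follows from \eqref{Hess} and the identity
\[
\bar v^{\mathsf T}Y^{-1}v-\Re\bigl(v^{\mathsf T}Y^{-1}v\bigr)=2(\Im v)^{\mathsf T}Y^{-1}(\Im v).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th1}}]
Choose $D$ so that $e$ is a point of maximum of $\psi$ on the Jacobian. Then $D$ is admissible and $\psi''(e;v)\le0$ for all~$v$. Write $m(u)=m_1(u)+im_2(u)$ with $m_1(u)$ and $m_2(u)$ Hermitian. Lemma~\ref{lem3} gives
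$$
\pi Q(u)\ge\tr\bigl(m_2(u)^2\bigr)-\tr\bigl(m_1(u)^2\bigr).
$$
Thus $Q$ is nonnegative on the kernel of the real linear map $u\mapsto m_1(u)$, and this kernel has codimension at most~$d^2$.
\end{proof}

\section{A family of genus 3 curves with split Jacobian}
\label{s-split}

Write $a=2\sqrt3\,i$ and $b=i\beta$, where $\beta>2\sqrt3$. The polynomial in \eqref{Mbeta} then has eight distinct roots. The three components of $\varphi(w)\,\d w/y$ are holomorphic differentials on $M_\beta$ without common zeros, and the sum of their squares vanishes. So $X$ is a conformal minimal immersion of the universal cover of $M_\beta$ with Gauss map~$w$. We first estimate the index and then close the periods.

\begin{lemma}
\label{lem4}
For all sufficiently large $\beta$, the function $w$ on $M_\beta$ has $\Ind(w)\ge4$.
\end{lemma}

\begin{proof}
Consider first $w$ on the elliptic curve $C:y^2=w^4-aw^2+1$. The quadratic invariant $12+a^2$ of the quartic vanishes, so $C=\mathbb R^2/\Lambda$ for a hexagonal lattice~$\Lambda$. We take $\Lambda$ of covolume~1 and put the origin at a ramification point.

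Translations by the three nonzero half-periods descend to the M\"obius maps which permute the four branch values by double transpositions. These maps are $w\mapsto-w$ and $w\mapsto\pm1/w$. They are rotations of the sphere, so the three translations preserve~$Q$.

Let $\pm k_1,\pm k_2,\pm k_3$ be the shortest vectors of the dual lattice, so that $|k_j|^2=2/\sqrt3$. Since $\int_C|\nabla N|^2=16\pi$, we have
$$
Q\bigl(\cos(2\pi k_j\cdot x)\bigr)+Q\bigl(\sin(2\pi k_j\cdot x)\bigr)=\frac{8\pi^2}{\sqrt3}-16\pi<0.
$$
Let $u_j$ be one of these two functions with $Q(u_j)<0$. The functions $1,u_1,u_2,u_3$ transform by four different characters of $\frac12\Lambda/\Lambda$, so they are $Q$-orthogonal. Hence $Q$ is negative definite on their span.

Points have zero capacity, so these functions can be approximated in $W^{1,2}$ by smooth ones that vanish near $w^{-1}(\{0,\infty\})$. This gives a four-dimensional negative space of functions with compact support over an annulus $\varepsilon<|w|<1/\varepsilon$. If $\beta>2/\varepsilon^2$, then
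$$
w^4-bw^2+1=-bw^2\biggl(1-\frac{w^2+w^{-2}}b\biggr)
$$
has a nonvanishing holomorphic square root on this annulus. The parts of $C$ and $M_\beta$ over the annulus are then isomorphic by a map preserving~$w$, and the test functions transfer to $M_\beta$ with the same values of~$Q$.
\end{proof}

The periods of $X$ reduce to elliptic integrals by the classical substitution for reciprocal polynomials. With $t=w^2+w^{-2}$, the curve $M_\beta$ maps onto three curves of genus~1:
\begin{alignat*}{2}
C_1:\ \eta^2&=(2+t)(t-a)(t-b), &\qquad \eta&=(w+w^{-1})\,y/w^2,
\\
C_2:\ \eta^2&=(2-t)(t-a)(t-b), &\qquad \eta&=i(w-w^{-1})\,y/w^2,
\\
C_3:\ \eta^2&=(t^2-4)(t-a)(t-b), &\qquad \eta&=(w^2-w^{-2})\,y/w^2.
\end{alignat*}
Let $\Lambda_j\subset\mathbb C$ be the period lattice of $\d t/\eta$ on~$C_j$.

\begin{lemma}
\label{lem5}
If $\Re\Lambda_1$ is discrete in $\mathbb R$, then the periods of $X$ lie in a lattice of~$\mathbb R^3$.
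\end{lemma}

\begin{proof}
Since $\d t=2(w^2-w^{-2})\,\d w/w$, the three pull-backs of $\d t/\eta$ are
$$
-2\varphi_1\,\frac{\d w}y,\qquad-2\varphi_2\,\frac{\d w}y\qquad\text{and}\qquad\varphi_3\,\frac{\d w}y.
$$
The periods of $X$ therefore belong to
$$
\Gamma=\tfrac12\Re\Lambda_1\times\tfrac12\Re\Lambda_2\times\Re\Lambda_3.
$$
As $a$ and $b$ are purely imaginary, $(t,\eta)\mapsto(-\bar t,\bar\eta)$ maps $C_1$ to $C_2$ and $C_3$ to itself. Hence $\Lambda_2=\overline{\Lambda_1}$ and $\Lambda_3=\overline{\Lambda_3}$. It follows that $\Re\Lambda_2=\Re\Lambda_1$, and that $\Re\Lambda_3\subset\frac12\Lambda_3$ is discrete. All three factors of $\Gamma$ are thus infinite cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th2}}]
On $C_1$ the substitution $t=-2+(a+2)x$ gives
$$
\frac{\d t}\eta=\frac{c\,\d x}{\sqrt{x(1-x)(1-\lambda x)}},
\qquad\text{where}\quad c=(b+2)^{-1/2},\quad\lambda=\frac{a+2}{b+2}.
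$$
Here $|\lambda|<1$ and $-\pi/6<\arg\lambda<0$. So $\Lambda_1$ is generated by $4cK(\lambda)$ and $4icK(1-\lambda)$, where
$$
K(\lambda)=\frac12\int_0^1\frac{\d x}{\sqrt{x(1-x)(1-\lambda x)}}.
$$
As $\beta\to+\infty$, we have $c=\beta^{-1/2}\exp(-\pi i/4)\,(1+O(1/\beta))$ and
$$
K(\lambda)=\frac\pi2+O(1/\beta),
\qquad
K(1-\lambda)=\frac12\log\frac{16}\lambda+o(1)=\frac12\log\beta+O(1).
$$
Consequently, the ratio
$$
\rho(\beta)=\frac{\Re\bigl(icK(1-\lambda)\bigr)}{\Re\bigl(cK(\lambda)\bigr)}=\frac1\pi\log\beta+O(1)
$$
is continuous for large $\beta$ and tends to infinity. It takes integer values along a sequence $\beta\to+\infty$, and for these $\beta$ the group $\Re\Lambda_1$ is cyclic. By Lemma~\ref{lem5}, $X$ descends to an immersion $M_\beta\to\mathbb R^3/\Gamma$. For large $\beta$ its index is exactly~4, by Lemma~\ref{lem4} and Theorem~\ref{th1}.
\end{proof}

\section{Meeks' family}
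\label{s-meeks}

We return to the notation of Section~\ref{s-fay}, with $g=3$ and $d=2$, so that $M$ is given by $y^2=P(w)$ with $\deg P=8$. Suppose that $M$ carries an antiholomorphic involution $s$ with $N\circ s=-N$. Such an involution has no fixed points and permutes the fibres of~$w$.

Call a meromorphic function or differential $f$ \emph{real} if $s^*f=\bar f$. Regard $\mathbb C^3$ as the dual of the space of holomorphic differentials, and let $\mathcal R\subset\mathbb C^3$ be the real three-dimensional space of functionals that take real values on real differentials.

\begin{lemma}
\label{lem6}
There is an admissible divisor $D$ such that $s(D)=D$ and $\psi''(e;v)\le0$ for all $v\in\mathcal R$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of points $e$ of the Jacobian that come from $s$-invariant divisors $D$ of degree~4. It suffices to show that $Z$ is compact, is invariant under translation by $\mathcal R$, and is not contained in the theta divisor. A point of maximum of $\psi$ on $Z$ then has the required properties.

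If $s(D)=D$, then $f\mapsto\overline{s^*f}$ is an antilinear involution of the nonzero space $L(D)$, so this space has a real basis. Hence $D$ is equivalent to an effective invariant divisor $p+s(p)+q+s(q)$. Thus $Z$ is a continuous image of $M\times M$, and is compact.

For a path $\gamma$ from $q$ to $p$, the invariant divisor $p+s(p)-q-s(q)$ is represented by the element of $\mathcal R$ that sends a real differential $\xi$ to $2\Re\int_\gamma\xi$. Translation by this element preserves~$Z$. The derivatives of such elements with respect to the endpoint span $\mathcal R$, because $\Re\xi=0$ forces $\xi=0$. By the inverse function theorem, sums of three of them fill a neighbourhood of $0$ in $\mathcal R$. They therefore generate the group~$\mathcal R$.

Finally, $s$ permutes the eight ramification points freely, so we can take $D$ to be an invariant sum of four distinct ones. Let $A(w)$ be a quartic vanishing at their images. Separating the parts even and odd in $y$ shows that $L(D)$ is spanned by $1$ and $y/A(w)$. The second function takes opposite nonzero values at the two points of~$H$. Hence $L(D-H)=0$, and $D$ is admissible.
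\end{proof}

\begin{lemma}
\label{lem7}
The index of $Q$ on the functions with $u\circ s=-u$ is at most~$1$.
\end{lemma}

\begin{proof}
Take $D$ from Lemma~\ref{lem6} and a real basis $f_1,f_2$ of $L(D)$. The functions $\overline{s^*g_\mu}$ also satisfy \eqref{dual}. By uniqueness the $g_\mu$ are real, and so $\Pi\circ s=\overline\Pi$.

Let $u\circ s=-u$. Since $s$ reverses orientation, for a real differential $\xi$ we have
$$
\int_Mu\,\xi\wedge\d N_r=-\int_Ms^*(u\,\xi\wedge\d N_r)=-\int_Mu\,\bar\xi\wedge\d N_r.
$$
This integral is thus purely imaginary. By \eqref{v} we get $v_r\in\mathcal R$, and so $\psi''(e;v_r)\le0$.

Since $s$ preserves the measure $\d\sigma$, we also have $\overline{m(u)}=-m(u)$. Write $m(u)=i\,(n_{\mu\nu})$ with real entries $n_{\mu\nu}$. Lemma~\ref{lem3} becomes
$$
\pi Q(u)\ge n_{11}^2+n_{22}^2+2n_{12}n_{21},
$$
and the right-hand side is nonnegative under the single linear condition $n_{12}=n_{21}$.
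\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th3}}]
In the first case the curve can be written, after a rotation, as
$$
y^2=P(w)=\prod_{j=1}^4(w-a_j)(\bar a_jw+1).
$$
Then $P(-1/\bar w)=\overline{P(w)}/\bar w^8$, so the antipodal map lifts to two commuting involutions
$$
s_\pm(w,y)=(-1/\bar w,\,\pm\bar y/\bar w^4).
$$
Their product is the hyperelliptic involution $\iota$, and all three preserve~$Q$. The space of functions splits $Q$-orthogonally into three parts: those even under $\iota$, those odd under $\iota$ and $s_+$, and those odd under $\iota$ and~$s_-$.

Functions in the first part descend to the round sphere, whose Laplacian has just one eigenvalue below~2, so this part has index~1. Each of the other two has index at most~1 by Lemma~\ref{lem7}. The total is at most~3.

In the second case the orientation cover has genus~3, and its deck transformation $s$ is an antiholomorphic involution with $N\circ s=-N$. Normal variations of the non-orientable surface correspond to the functions with $u\circ s=-u$, so Lemma~\ref{lem7} applies.
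\end{proof}

\begin{remark}
The CLP surface, with $P(w)=w^8+1$, belongs to Meeks' family and has index~3. Hence neither the bound~3 nor Lemma~\ref{lem7} can be improved.
\end{remark}

\section{Conclusion}
\label{s-concl}

The upper bounds rest on two facts. Because $\varphi$ is a null vector, the product of Szeg\H o kernels contributes to the index form a term whose rank is bounded independently of the genus. The rest of Fay's identity contributes the Hessian of a function on a compact torus, which has a sign at a maximum. In the examples, the splitting of the Jacobian reduces the period problem to the rationality of one ratio of elliptic integrals. If explicit equations are not required, the variation of periods studied by Pirola \cite{Pir98} can be used instead, and then the torus can be prescribed.

\begin{theorem}
\label{th4}
Every flat three-torus $\mathbb R^3/\Gamma$ contains infinitely many non-congruent immersed minimal surfaces of genus~$3$ and Morse index~$4$.
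\end{theorem}

\begin{proof}
The squarefree polynomials $P$ of degree~8 form a connected manifold of real dimension~18. On its universal cover, the periods of $\Re(\varphi(w)\,\d w/y)$ over a homology basis of $y^2=P(w)$ define a real analytic map $\Phi$ to $(\mathbb R^3)^6$.

We check that $\d\Phi$ is invertible at $P=w^8+1$, using the correspondence of \cite{MR91} between Jacobi fields and branched minimal surfaces. If a polynomial $\dot P$ of degree at most~8 lies in the kernel, then
$$
V=\Re\int\varphi(w)\,\frac{\dot P(w)\,\d w}{y^3}
$$
is single-valued and harmonic away from the ramification points. Since $V_z\cdot N=0$ and $V_z\cdot N_{\bar z}=0$, the function $u=V\cdot N$ satisfies $\Delta u+|\nabla N|^2u=0$. Near a ramification point $w=w_0+z^2$ we have $V=\Re(\kappa\,\varphi(w_0)/z)+O(1)$ with a constant~$\kappa$, while $N=N(w_0)+O(|z|^2)$. So $u$ is bounded, and it extends to an element of the kernel of~$Q$. The branch values lie on a great circle, so the nullity is~3 by \cite[Corollary~15]{MR91}, and $u=V_0\cdot N$ for a constant vector~$V_0$. Then $V-V_0$ is orthogonal to $N$ and to~$\d N$. Hence $V$ is constant and $\dot P=0$.

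By analyticity, $\Phi$ is a local diffeomorphism on a dense open set. The polynomials whose periods all lie in $\mathbb Q\Gamma$ are therefore dense. On the other hand, the condition $\Ind(w)\ge4$ is open. Indeed, a small displacement of the branch values is induced by a diffeomorphism of the sphere $C^1$-close to the identity, and its lift transports a negative space of test functions to a negative space. By Lemma~\ref{lem4} and Theorem~\ref{th1}, the polynomials with $\Ind(w)=4$ thus form a nonempty open set.

Take any $P$ in this set with periods in $\mathbb Q\Gamma$. For a suitable positive integer $n$, the polynomial $P/n^2$ has periods in $\Gamma$ and defines the required immersion. By density, the sets of branch values so obtained fall into infinitely many classes under isometries of the sphere.
\end{proof}

\end{document}
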